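\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The closure theorem for sums of $2d$-powers]{A maximal ideal proof of the closure theorem for sums of $2d$-powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghasemi, Marshall and Wagner \cite{GMW} determine the closure of the cone of sums of $2d$-powers of symmetric elements in the algebra of a commutative $*$-semigroup, for the weighted $\ell_1$-seminorm of an absolute value $\phi$. It consists of the elements which are non-negative at every semicharacter bounded by $\phi$. Their proof, like the later ones, rests on Jacobi's representation theorem. We give a short proof which uses only the binomial series, one algebraic identity and Zorn's lemma. The semicharacter which detects an element outside the closure is obtained as reduction modulo a maximal ideal. For polynomial rings Zorn's lemma is not needed.
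\end{abstract}

\maketitle

\section{introduction}

A non-negative polynomial need not be a sum of squares, but it can always be approximated by sums of squares. More precisely, Berg, Christensen and Ressel \cite[Theorem 9.1]{BC} show that the $\ell_1$-limits of sums of squares in $\mathbb{R}[\underline{X}]=\mathbb{R}[X_1,\dots,X_n]$ are exactly the polynomials non-negative on $[-1,1]^n$. Weighted versions for commutative semigroups with involution appear in \cite{BCR} and \cite{BM}. In \cite[Theorem 4.3]{GMW} Ghasemi, Marshall and Wagner prove that, for any absolute value on such a semigroup and any $d\ge 1$, squares may be replaced by $2d$-powers.

Ghasemi and Kuhlmann \cite[Theorem 5.3]{GK} carry this over to normed algebras. Ghasemi, Kuhlmann and Marshall \cite[Theorem 3.7]{GKM} treat seminormed algebras, and theirs is the shortest deduction we know of. All three papers leave the main step to Jacobi's representation theorem \cite{J}. Since the closure in question is stable under multiplication, Krivine's older theorem \cite{Kr} would also serve. In either case a complete proof has to include a proof of a representation theorem. The algebraic proof in \cite[Section 5.4]{M} has two stages: it builds a ring homomorphism from the Dedekind cuts of a maximal proper module, and then removes a denominator by an iteration. The proof of Burgdorf, Scheiderer and Schweighofer \cite[Theorem 6.1]{BSS} combines a separation theorem, compactness of the state space, the Krein--Milman theorem and the multiplicativity of pure states. There is also an approach through operators on Hilbert space; see \cite[Section 3]{SS}.

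The purpose of this note is to prove \cite[Theorem 4.3]{GMW} directly. Let $C$ be the closure of the cone, and consider the ideals $I$ with $-1\notin C+I$. A single identity shows that such an ideal can be enlarged, keeping this property, so that any given element becomes congruent to a real number. A maximal one therefore has quotient $\mathbb{R}$, and the quotient map is the homomorphism we need. Additivity and multiplicativity require no verification, and there is no second stage. No completion, compactness or separation argument is used.

Several ingredients are borrowed. The binomial series plays the same role in \cite{GMW}, \cite{GK} and \cite{GKM}. Identity (\ref{identity}) is a variant of the one which drives the iteration in \cite[Theorem 5.4.4]{M}, and of the computation in \cite[Proposition 3.5]{BSS}. Obtaining functionals from maximal ideals goes back to Gelfand and, for order ideals, to Kadison \cite{K}. What we have not found in the literature is the observation that this identity, applied at the best lower bound of each element, produces the homomorphism by itself.

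Section \ref{background} fixes notation and Section \ref{ideals} contains the key lemma. Section \ref{polynomial} treats polynomials, where the required point is found one coordinate at a time. The full theorem is proved in Section \ref{general}, which does not depend on Section \ref{polynomial}. In Section \ref{appendix} we note that a small change in the identity yields Jacobi's theorem for $\mathbb{R}$-algebras.

\section{background}\label{background}

Fix an integer $d\ge 1$. Let $A$ be a commutative $\mathbb{R}$-algebra with $1$, equipped with a seminorm satisfying $\|ab\|\le\|a\|\,\|b\|$. We do not assume that $\|1\|=1$. Homomorphisms are unitary. Write $\sum A^{2d}$ for the set of finite sums of $2d$-powers in $A$, and $C$ for its closure. The set $\sum A^{2d}$ contains $\mathbb{R}_{\ge 0}$ and is stable under addition and multiplication. Both operations are continuous, so
$$\mathbb{R}_{\ge 0}\subseteq C,\qquad C+C\subseteq C,\qquad C\cdot C\subseteq C.$$

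The following fact is standard; compare \cite[Lemma 4.2]{GMW}.

\begin{lemma}\label{binomial}
If $a\in A$, $r\in\mathbb{R}$ and $r\ge\|a\|$, then $r+a\in C$.
\end{lemma}

\begin{proof}
As $C$ is a closed cone, we may assume that $r>\|a\|$, and then that $r=1$. For $N\ge 1$ let $q_N=\sum_{j=0}^N\binom{1/(2d)}{j}X^j$ be the Taylor polynomial of $(1+X)^{1/(2d)}$. Then $q_N^{2d}=1+X+\sum_{j>N}c_{N,j}X^j$. The coefficients of $q_N$ lie in $[-1,1]$, so $|c_{N,j}|\le (j+1)^{2d}$. Since $\|a\|<1$,
\[
\|q_N(a)^{2d}-(1+a)\|\le\sum_{j>N}(j+1)^{2d}\|a\|^j\longrightarrow 0\quad\text{as } N\to\infty.\qedhere
\]
\end{proof}

\section{admissible ideals}\label{ideals}

For any ideal $I$ of $A$, the set $C+I$ is stable under addition and under multiplication by elements of $C$.

\begin{definition}\label{admissible}
An ideal $I$ of $A$ is \emph{admissible} if $-1\notin C+I$, or equivalently, if $C+I$ contains no negative real number. For such an ideal and for $f\in A$, put
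$$\lambda_I(f):=\sup\{r\in\mathbb{R}\mid f-r\in C+I\}.$$
\end{definition}

By Lemma \ref{binomial}, $\|f\|\pm f\in C$. Hence $r=-\|f\|$ belongs to the set above, and every $r$ in this set satisfies $\|f\|-r=(\|f\|-f)+(f-r)\in C+I$, which forces $r\le\|f\|$. Thus
\begin{equation}\label{bound}
|\lambda_I(f)|\le\|f\|.
\end{equation}

\begin{lemma}\label{key}
If $I$ is admissible and $f\in A$, then $I+(f-\lambda_I(f))A$ is admissible.
\end{lemma}

\begin{proof}
Put $b=f-\lambda_I(f)$. By the definition of $\lambda_I(f)$,
\begin{equation}\label{threshold}
b+\delta\in C+I\quad\text{and}\quad b-\delta\notin C+I\qquad\text{for all real }\delta>0.
\end{equation}
If $I+bA$ is not admissible, then $ab-1\in C+I$ for some $a\in A$. Choose a real $k>\|a\|$, so that $k\pm a\in C$, and let $\delta=1/(3k)$. Then
\begin{equation}\label{identity}
k(b-\delta)=(k-a)(b+\delta)+\delta(k+a)+(ab-1).
\end{equation}
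All three terms on the right lie in $C+I$. Hence $b-\delta\in C+I$, contrary to (\ref{threshold}).
\end{proof}

\begin{cor}\label{start}
If $f\in A\setminus C$, then $(f-\lambda)A$ is admissible for some real $\lambda<0$.
\end{cor}

\begin{proof}
The zero ideal is admissible, since $-1\in C$ would give $f=(\|f\|+f)-\|f\|\in C$. Let $\lambda=\lambda_{(0)}(f)$. If $\lambda\ge 0$, then $f+\delta\in C$ for all $\delta>0$, and $f\in C$ because $C$ is closed. So $\lambda<0$. Now apply Lemma \ref{key} with $I=(0)$.
\end{proof}

\section{polynomial case}\label{polynomial}

Let $\mathbb{N}=\{0,1,\dots\}$ and let $\phi:\mathbb{N}^n\to\mathbb{R}_{\ge 0}$ be an \emph{absolute value}, meaning that $\phi(0)\ge 1$ and $\phi(s+t)\le\phi(s)\phi(t)$ for all $s,t$. Then $\|\sum f_s\underline{X}^s\|_\phi:=\sum|f_s|\phi(s)$ is a submultiplicative seminorm on $A=\mathbb{R}[\underline{X}]$. Let $\mathcal{K}_\phi$ be the set of $\underline{x}\in\mathbb{R}^n$ with $|\underline{x}^s|\le\phi(s)$ for all $s\in\mathbb{N}^n$. The choice $\phi=1$ gives the $\ell_1$-norm and the cube $[-1,1]^n$.

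\begin{theorem}[{\cite[Corollary 3.4]{GMW}}]
A polynomial lies in the $\|\cdot\|_\phi$-closure of $\sum\mathbb{R}[\underline{X}]^{2d}$ if and only if it is non-negative on $\mathcal{K}_\phi$.
\end{theorem}

\begin{proof}
For $\underline{x}\in\mathcal{K}_\phi$ and $g\in A$ we have $|g(\underline{x})|\le\|g\|_\phi$. So evaluation at $\underline{x}$ is continuous, and hence non-negative on $C$.

Conversely, let $f\notin C$. Start from the admissible ideal $I_0=(f-\lambda)A$, $\lambda<0$, of Corollary \ref{start}, and define
$$x_j=\lambda_{I_{j-1}}(X_j),\qquad I_j=I_{j-1}+(X_j-x_j)A,\qquad j=1,\dots,n.$$
By Lemma \ref{key} each $I_j$ is admissible. The ideal $I_n$ contains $g-g(\underline{x})$ for every $g\in A$. As $\phi(s)\pm\underline{X}^s\in C$, the real numbers $\phi(s)\pm\underline{x}^s$ lie in $C+I_n$ and are therefore non-negative. Thus $\underline{x}\in\mathcal{K}_\phi$. The real number $f(\underline{x})-\lambda$ lies in the proper ideal $I_n$, so $f(\underline{x})=\lambda<0$.
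\end{proof}

\section{general case}\label{general}

We return to an arbitrary algebra $A$ as in Section \ref{background}. Let $\mathcal{K}$ be the set of $\mathbb{R}$-algebra homomorphisms $\alpha:A\to\mathbb{R}$ with $|\alpha(g)|\le\|g\|$ for all $g\in A$. In this generality the next statement is due to Ghasemi, Kuhlmann and Marshall \cite[Theorem 3.7]{GKM}.

\begin{theorem}\label{algebra}
$C=\{f\in A\mid\alpha(f)\ge 0\text{ for all }\alpha\in\mathcal{K}\}$.
\end{theorem}

\begin{proof}
Each $\alpha\in\mathcal{K}$ is continuous and non-negative on $\sum A^{2d}$, hence on $C$.

Conversely, let $f\notin C$ and take $\lambda<0$ as in Corollary \ref{start}. The union of a non-empty chain of admissible ideals is admissible. By Zorn's lemma there is an ideal $I$ maximal among the admissible ideals containing $f-\lambda$. By Lemma \ref{key} and maximality,
$$g-\lambda_I(g)\in I\qquad\text{for all } g\in A.$$
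Since $I$ is proper, this says that $A/I=\mathbb{R}$ and that $\alpha:=\lambda_I$ is the quotient homomorphism. By (\ref{bound}), $\alpha\in\mathcal{K}$. Since $f-\lambda\in I$, we have $\alpha(f)=\lambda<0$.
\end{proof}

It remains to translate this into the language of \cite{GMW}. Let $S$ be a commutative semigroup with neutral element $1$ and involution $*$. Give the semigroup algebra $\mathbb{C}[S]$ the involution $(\sum f_ss)^*=\sum\overline{f_s}s^*$. The elements fixed by it form an $\mathbb{R}$-algebra $A_S$, and $\mathbb{C}[S]=A_S\oplus iA_S$. An \emph{absolute value} on $S$ is a map $\phi:S\to\mathbb{R}_{\ge 0}$ with
$$\phi(1)\ge 1,\qquad\phi(st)\le\phi(s)\phi(t),\qquad\phi(s^*)=\phi(s)\qquad(s,t\in S).$$
It defines the submultiplicative seminorm $\|\sum f_ss\|_\phi:=\sum|f_s|\phi(s)$. A \emph{semicharacter} is a multiplicative map $\alpha:S\to\mathbb{C}$ with $\alpha(1)=1$ and $\alpha(s^*)=\overline{\alpha(s)}$. We identify it with its linear extension to $\mathbb{C}[S]$, a $*$-homomorphism, which is real on $A_S$. Let $\mathcal{K}_\phi$ be the set of semicharacters with $|\alpha(s)|\le\phi(s)$ for all $s\in S$, and put
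$$\operatorname{Pos}(\mathcal{K}_\phi):=\{f\in A_S\mid\alpha(f)\ge 0\text{ for all }\alpha\in\mathcal{K}_\phi\}.$$

\begin{theorem}[{\cite[Theorem 4.3]{GMW}}]\label{main}
For every absolute value $\phi$ on $S$ and every integer $d\ge 1$, the $\|\cdot\|_\phi$-closure of $\sum A_S^{2d}$ in $A_S$ is $\operatorname{Pos}(\mathcal{K}_\phi)$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{algebra} to $(A_S,\|\cdot\|_\phi)$. We need only check that $\mathcal{K}$ consists of the restrictions to $A_S$ of the elements of $\mathcal{K}_\phi$. These restrictions lie in $\mathcal{K}$ by the triangle inequality. Conversely, any $\alpha\in\mathcal{K}$ extends to a $*$-homomorphism $\mathbb{C}[S]\to\mathbb{C}$ by $\alpha(g+ih)=\alpha(g)+i\alpha(h)$ for $g,h\in A_S$. The extension lies in $\mathcal{K}_\phi$, because for $s\in S$ we have $ss^*\in A_S$ and
\[
|\alpha(s)|^2=\alpha(ss^*)\le\|ss^*\|_\phi=\phi(ss^*)\le\phi(s)^2.\qedhere
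\]
\end{proof}

\begin{rem}
(i) The weight $\phi$ may have zeros, $\phi(1)$ may exceed $1$, and $\mathcal{K}_\phi$ may be empty. None of these cases needs separate treatment.

(ii) The integral representation in \cite[Corollary 4.4]{GMW} follows in the usual way. By Theorem \ref{main}, a $\|\cdot\|_\phi$-continuous linear functional on $A_S$ which is non-negative on $2d$-powers is non-negative on $\operatorname{Pos}(\mathcal{K}_\phi)$. The Stone--Weierstrass and Riesz theorems then represent it by a unique positive Radon measure on the compact space $\mathcal{K}_\phi$.
\end{rem}

\section{appendix}\label{appendix}

Nothing above depends on this section. We show that the same method proves the representation theorem used in \cite{GMW}, \cite{GK} and \cite{GKM}. Jacobi's statement \cite[Theorem 4]{J} allows more general rings; we treat only $\mathbb{R}$-algebras. As in \cite[Lemma 6.1]{GMW}, the linear multiplier is replaced by a $2d$-power.

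Let $A$ be a commutative $\mathbb{R}$-algebra with $1$, now without a seminorm. A subset $M$ of $A$ is a \emph{$\sum A^{2d}$-module} if $1\in M$, $M+M\subseteq M$ and $a^{2d}M\subseteq M$ for all $a\in A$. It is \emph{archimedean} if, for each $a\in A$, $k+a\in M$ for all large real $k$.

\begin{theorem}[Jacobi]
Let $M$ be an archimedean $\sum A^{2d}$-module and let $f\in A$. If $\alpha(f)>0$ for every $\mathbb{R}$-algebra homomorphism $\alpha:A\to\mathbb{R}$ which is non-negative on $M$, then $f\in M$.
\end{theorem}

\begin{proof}
If $-1\in M$ then $M=A$, so assume $-1\notin M$. Read Definition \ref{admissible} with $M$ in place of $C$. The numbers $\lambda_I(g)$ are finite because $M$ is archimedean.

We claim that Lemma \ref{key} remains true. Let $I$ be admissible, let $g\in A$ and $b=g-\lambda_I(g)$, and suppose that $ab-1\in M+I$ for some $a\in A$. For every real $t>0$, the set $M+I$ contains
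$$(1-ta)^{2d}(b+t^2)+2dt(ab-1)=b-2dt+\sum_{j=2}^{2d+2}c_jt^j,$$
where the $c_j\in A$ do not depend on $t$. Choose a real $k$ with $k-c_j\in M$ for all $j$. Adding $\sum_j(k-c_j)t^j$ gives $b-\delta\in M+I$, where $\delta=2dt-k\sum_{j=2}^{2d+2}t^j$. For small $t$ we have $\delta>0$, contrary to the definition of $\lambda_I(g)$. This proves the claim.

Now let $\lambda=\lambda_{(0)}(f)$. By the claim $(f-\lambda)A$ is admissible, so it lies in a maximal admissible ideal $I$. As in the proof of Theorem \ref{algebra}, $A/I=\mathbb{R}$. The quotient map $\alpha$ is non-negative on $M$, since $g\in M$ implies $\alpha(g)\in M+I$. Hence $\lambda=\alpha(f)>0$, and so $f\in M$.
\end{proof}

\end{document}
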